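# Optimal Wasserstein rates in the multivariate central limit theorem under dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Lyapunov-type bound for the Wasserstein distance $\mathcal W_p$ between a sum of weakly dependent random vectors and a Gaussian vector, for every real $p\ge1$ and every dimension. It gives the optimal rate $n^{-1/2}$ for locally dependent vectors with $p+2$ moments, for non-stationary mixing random fields, and for geometrically ergodic Markov chains. For $m$-dependent vectors with $p+2$ moments and $p\ge2$, the best previous rate was $n^{-1/4}$. The proof controls the transport cost by an ideal metric, as Dedecker, Merlevède and Rio do for independent real variables.

## 1. The problem and the results

Let $Y_1,\dots,Y_n$ be centered random vectors in $\mathbb R^d$. Put
$$S_n=\sum_iY_i,\qquad \Sigma_n=n^{-1}\operatorname{Cov}S_n,\qquad \Delta_p=\mathcal W_p\big(n^{-1/2}S_n,\,N(0,\Sigma_n)\big).$$
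Is $\Delta_p=O(n^{-1/2})$ when the summands are weakly dependent?

### Previous results

For i.i.d. summands with $p+2$ moments, this rate is due to Rio [14] and Bobkov [2] when $d=1$, and to Bonis [4] for all $d$ when $p\ge2$.

For dependent real variables it is known in many cases. Fang [7] treated local dependence for $p=2$. Liu and Austern [11] treated local dependence and stationary mixing fields for all $p$. See also [5, 10] for $p=2$.

For $d\ge2$, the best results I know are these.

- **Local dependence.** Zhang and Xie [17], building on Raič [12], obtain $n^{-1/2}$ for $p=1$. Fang and Koike [8] obtain $n^{-1/2}\log n$ for all $p$ and bounded summands. For $m$-dependent summands with $p+2$ moments and $p\ge2$, the rate in [17] is $n^{-1/4}$.
- **Geometrically ergodic chains.** Srikant [15] asked which rates hold for $p>1$. In [17] the rate is $n^{-1/2}$ for $p=1$ and $n^{-1/4}$ for $p\ge2$.
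- **Uniformly ergodic chains.** For this smaller class, Zhang and Xie [18] recently obtained $n^{-1/2}$ for $p\ge2$.

### Main theorem

Fix a real $p\ge1$. Let $(X_i)_{i\in I}$ be finitely many centered random vectors in $\mathbb R^d$ with $p+2$ moments. Write $W=\sum_iX_i$ and $\mathcal F_J=\sigma(X_j:j\in J)$. Let
$$\alpha(\mathcal A,\mathcal B)=\sup\{|P(A\cap B)-P(A)P(B)|:A\in\mathcal A,\ B\in\mathcal B\}.$$
Let $\tau:I\times I\to[0,1]$ be symmetric with $\tau(i,i)=1$, and assume
$$\alpha(\mathcal F_J,\mathcal F_K)\le\tau(J,K):=\max_{i\in J,\,j\in K}\tau(i,j)\qquad\text{whenever }|J|\le p+2.\tag{D}$$
For $0<u<1$, define
$$M(u)=\max_i\#\{j:\tau(i,j)>u\},\qquad Q_i(u)=\inf\{\lambda\ge0:P(|X_i|>\lambda)\le u\},$$
and set
$$L_s=\sum_{i\in I}\int_0^1M(u)^{s+1}Q_i(u)^{s+2}\,du .$$
Throughout, $Z$ is a standard Gaussian vector.

**Theorem 1.** *If (D) holds and $\operatorname{Cov}W=\mathrm{Id}$, then*
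$$\mathcal W_p(W,Z)\le C_{p,d}\big(L_1+L_p^{1/p}\big).$$
*In particular, if the $X_i$ have a dependency graph with all degrees less than $D$, then*
$$\mathcal W_p(W,Z)\le C_{p,d}\Big[D^2\sum_iE|X_i|^3+\Big(D^{p+1}\sum_iE|X_i|^{p+2}\Big)^{1/p}\Big].\tag{1}$$

In a dependency graph, disjoint sets joined by no edge index independent families. Thus (1) is the case where $\tau=1$ on the edges and the diagonal, and $\tau=0$ elsewhere.

**Corollary 2.** *Assume $\Sigma_n\succeq\lambda_0\mathrm{Id}$ for some $\lambda_0>0$. All hypotheses below are uniform in $n$.*

*(a) Suppose the $Y_i$ have a dependency graph of bounded degree and $\sup_iE|Y_i|^q<\infty$, where $q>2$ and $p\le q\le p+2$. Then $\Delta_p=O(n^{-(q-2)/(2p)})$. For $q=p+2$ this is $O(n^{-1/2})$.*

*(b) Let the $Y_i$ be indexed by $n$ points of $\mathbb Z^\nu$. Put $\alpha(0)=1$, and for $r\ge1$ let $\alpha(r)$ be the supremum of $\alpha(\mathcal F_J,\mathcal F_K)$ over $|J|\le p+2$ and $\operatorname{dist}_\infty(J,K)\ge r$. Then $\Delta_p=O(n^{-1/2})$ if*
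$$\sup_i\sum_{r\ge0}(r+1)^{\nu(p+1)-1}\int_0^{\alpha(r)}Q_{Y_i}(u)^{p+2}\,du<\infty.\tag{2}$$
*This holds if $\sup_iE|Y_i|^q<\infty$ and $\sum_rr^{\nu(p+1)-1}\alpha(r)^{1-(p+2)/q}<\infty$ for some $q>p+2$.*

*(c) Let $(x_i)_{i\ge1}$ be a Markov chain with kernel $\mathsf P$ and invariant law $\pi$. Suppose there are $\mathcal V\ge1$ and $\varrho<1$ with $\pi\mathcal V+E\mathcal V(x_1)<\infty$ and $|\mathsf P^rf-\pi f|\le C\varrho^r\mathcal V$ for all $|f|\le\mathcal V$. Let $Y_i=f_i(x_i)-Ef_i(x_i)$ with $|f_i|^q\le\mathcal V$. Then $\Delta_p=O(n^{-1/2})$ if $q>p+2$, and $\Delta_p=O(n^{-1/2}(\log n)^{1+1/p})$ if $q=p+2$.*

The moment order $p+2$ cannot be lowered, even for i.i.d. real variables [14]. Section 6 shows that (1) is attained for every $D$, and that the mixing exponent in (2) is sharp for bounded sequences.

There are three limitations. I do not track the dependence of the constants on $d$. The coefficient in (b) is the two-sided one used for random fields, which for sequences is controlled by $\beta$-mixing but is not Rosenblatt's one-sided coefficient. I have not removed the logarithm at the endpoint of (c).

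### Method

Dedecker, Merlevède and Rio [6], following Rio [14], bound a convex transport cost by an ideal metric. They then compare the sum with a non-Gaussian variable that matches more moments. They remove a logarithm by using test functions with two simultaneous derivative bounds and by approximating the sum a second time inside the remainder. We carry out this plan without quantile couplings and without independence.

For $s=k+\omega$ with $k\ge0$ an integer and $0<\omega\le1$, set
$$[f]_s=\max_{|\beta|=k}\sup_{x\ne y}\frac{|\partial^\beta f(x)-\partial^\beta f(y)|}{|x-y|^\omega},\qquad [f]_0=\|f\|_\infty .$$
Let $C_b^\infty$ be the class of bounded smooth functions whose derivatives are all bounded. The ideal metric is
$$\zeta_s(X,Y)=\sup\{Ef(X)-Ef(Y):f\in C_b^\infty,\ [f]_s\le1\}.$$

**Theorem 3.** *For $p\ge1$ and random vectors $X,Y$ in $\mathbb R^d$ with finite $p$-th moments,*
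$$\mathcal W_p(X,Y)^p\le C_{p,d}\,\zeta_p(X,Y).$$

This is Rio's inequality [14] when $d=1$. Bołbotowski and Bouchitté [3] proved it for $p=2$ in all dimensions, with the sharp constant. For measures on a ball, Zighem [19] bounds $\mathcal W_p^p$ by the Besov norm $B^{-p}_{1,1}$. That essentially gives the non-integer case, but for integer $p$ it involves the larger Zygmund class of test functions. The new cases of Theorem 3 are therefore the integers $p\ge3$.

Constants $C$ depend only on $p$, $d$ and the smoothness exponents involved. In Sections 5 and 6 they may also depend on the constants in the hypotheses.

## 2. Proof of Theorem 3

By Kantorovich duality [16, Theorem 1.3], $\mathcal W_p^p$ is the supremum of $Eu(X)-Ev(Y)$ over bounded continuous $u,v$ with $u(x)-v(y)\le|x-y|^p$. Adding a small constant to $v$, we may assume
$$u(x)-v(y)\le|x-y|^p-\delta\qquad\text{for some }\delta>0.$$
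It suffices to find $g\in C_b^\infty$ with $u\le g\le v$ and $[g]_p\le C$. We use a Whitney-type construction.

If $\sup u\le\inf v$, take $g$ constant. Otherwise, using closed balls, put
$$r(x)=\max\Big\{r\ge0:\ \max_{B(x,r)}u\le\min_{B(x,r)}v\Big\}.$$
Then $\delta^{1/p}/2\le r(x)<\infty$. The defining inequality passes to sub-balls, so $r$ is 1-Lipschitz.

By continuity, the maximum and the minimum coincide at radius $r(x)$. Call their common value $c(x)$. The function $c$ is bounded and continuous. Since $c(x)$ is a value of $u$ on $B(x,r(x))$ and $c(y)$ is a value of $v$ on $B(y,r(y))$, we have
$$u\le c(y)\le v\ \text{ on }B(y,r(y)),\qquad |c(x)-c(y)|\le\big(|x-y|+r(x)+r(y)\big)^p.\tag{3}$$

Take a smooth $\chi\ge0$ supported in $B(0,1/2)$ and equal to 1 on $B(0,1/4)$. Set
$$K_0(x,y)=r(y)^{-d}\chi\big((x-y)/r(y)\big).$$
If $|x-y|\le r(y)/2$, then $\frac23r(x)\le r(y)\le2r(x)$. Hence
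$$|\partial_x^\beta K_0(x,y)|\le C_\beta\, r(x)^{-d-|\beta|}\,\mathbf 1\{|x-y|\le r(x)\}.$$
If $|x-y|\le r(x)/5$, then $|x-y|\le r(y)/4$. Hence $\int K_0(x,y)\,dy\ge1/C$. The normalized kernel $K(x,y)=K_0(x,y)/\int K_0(x,z)\,dz$ therefore satisfies the same derivative bounds.

Put $g(x)=\int K(x,y)c(y)\,dy$. By (3), $u\le g\le v$. Since $\inf r>0$, we have $g\in C_b^\infty$. For $|\beta|\ge1$, (3) gives
$$|\partial^\beta g(x)|=\Big|\int\partial_x^\beta K(x,y)\,(c(y)-c(x))\,dy\Big|\le C_\beta\,r(x)^{p-|\beta|}.\tag{4}$$

This settles $p=1$. Otherwise write $p=k+\omega$ with $k\ge1$ and $0<\omega\le1$, and let $|\beta|=k$.

- If $|x-y|\le r(x)/2$, then (4) at order $k+1$ gives $|\partial^\beta g(x)-\partial^\beta g(y)|\le Cr(x)^{\omega-1}|x-y|\le C|x-y|^\omega$.
- If $|x-y|>r(x)/2$, then $r(x),r(y)\le3|x-y|$, and (4) at order $k$ gives the same bound. ∎

## 3. A cumulant expansion

This section assumes (D) but makes no assumption on $\operatorname{Cov}W$. Let $\kappa_\gamma$ be the cumulants of $W$. For a coordinate $a$ and $F\in C_b^\infty$, put
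$$R_{a,k}(F)=E[W_aF(W)]-\sum_{|\beta|\le k}\frac{\kappa_{\beta+e_a}}{\beta!}E\partial^\beta F(W).$$
On the line, such expansions are due to Barbour [1] for independent variables and to Liu and Austern [11] under dependence. Part (b) below is what avoids a logarithmic loss when $d\ge2$ and $p$ is an integer.

**Proposition 4.** *Let $1\le s\le p$ and $k=\lceil s\rceil$.*

*(a) We have $|R_{a,k}(F)|\le C[F]_{s+1}L_s$, and $|\kappa_\gamma|\le CL_{|\gamma|-2}$ for $2\le|\gamma|\le k+1$.*

*(b) Let $s=k$ be an integer and let $x_0,b\ge0$. Suppose that for every $|\beta|=k$ and every $x>x_0$ there is a splitting $\partial^\beta F=H'+H''$ in $C_b^\infty$ with*
$$\|H'\|_\infty\le x,\qquad[H'']_{3/2}\le x^{-1/2},\qquad|E\nabla H''(W)|\le b.$$
*Then $|R_{a,k}(F)|\le C\big((1+b)L_k+x_0L_{k-1}\big)$.*

### 3.1 Notation

Write $\bar f(u)=u^{-1}\int_0^uf$. For $q>1$, $f\ge0$ and nonincreasing $w\ge0$, Hardy's inequality gives
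$$\int_0^1w\bar f^{\,q}\le C_q\int_0^1wf^q.\tag{5}$$
Indeed, $w$ is a mixture of indicators of intervals $(0,t)$. We also use the standard bound $|\operatorname{Cov}(\xi,\eta)|\le4\alpha(\sigma(\xi),\sigma(\eta))$ for $|\xi|,|\eta|\le1$.

For $y\in\mathbb R^I$, let $\|y\|_q$ be its $\ell^q$ norm and let $y_J=\sum_{i\in J}y_i$. The symmetric matrix $A_u=(\mathbf 1\{\tau(i,j)>u\})_{i,j}$ has norm at most $M(u)$ on every $\ell^q$, $q\ge1$. Put
$$T(u)=A_u\bar Q(u).$$
Each $T_i$ is nonincreasing, and $\|T\|_q\le M\|\bar Q\|_q$.

As in Rio's covariance inequality [13], we cut the summands into bounded layers. Let $h_j(\lambda)=P(|X_j|>\lambda)$, so that $h_j(\lambda)>u$ if and only if $\lambda<Q_j(u)$. Then
$$X_{j,a}=\int_0^\infty U_{j,a,\lambda}\,d\lambda,\qquad U_{j,a,\lambda}=\frac{X_{j,a}}{|X_j|}\mathbf 1\{|X_j|>\lambda\}.$$

### 3.2 Clusters

A *cluster* is a quadruple $\mathfrak c=(J,\xi,\theta,t)$. Here $\emptyset\ne J\subset I$, $\xi$ is a real random variable, $\theta\in[0,1]^I$, and $t\in[0,1]$ is called the *level*. We require:

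- **(C1)** $\xi$ is $\mathcal F_J$-measurable and $|\xi|\le1$.
- **(C2)** $\theta_j=1$ whenever $\tau(J,j)<t$.
- **(C3)** $|E\xi\eta|\le t$ for every $\mathcal F_{\operatorname{supp}\theta}$-measurable $\eta$ with $|\eta|\le1$.

With $W^\theta=\sum_i\theta_iX_i$, define
$$\mathfrak c(F)=E[\xi F(W^\theta)],\qquad\mathfrak c^\circ(F)=\mathfrak c(F)-E\xi\;EF(W).$$
By (C3), $|E\xi|\le t$ and $|\mathfrak c^\circ(F)|\le2t\|F\|_\infty$. Clusters of level 0 therefore contribute nothing.

**Lemma 5.** *If $|J|\le p+2$, then for all $F\in C_b^\infty$,*
$$\mathfrak c^\circ(F)=\sum_{j\in I}\sum_{a=1}^d\int_0^\infty\!\!\int_0^1\big(4\mathfrak c'(\partial_aF)+\mathfrak c''(\partial_aF)\big)\,dz\,d\lambda.\tag{6}$$
*The "children" $\mathfrak c',\mathfrak c''$ depend on $(j,a,\lambda,z)$ but not on $F$. Both are clusters with index set $J\cup\{j\}$ and level $t'=\min\{t,\tau(J,j),h_j(\lambda)\}$.*

*Proof.* Start from
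$$\mathfrak c^\circ(F)=E\big[(\xi-E\xi)(F(W^\theta)-F(0))\big]-E\xi\;E\big[F(W)-F(W^\theta)\big].$$
Order $I$ so that $\tau(J,\cdot)$ is nonincreasing. In the first term, lower the coordinates of $\theta$ to zero one at a time in this order. In the second, interpolate linearly from $\theta$ to $\mathbf 1$. With $U=U_{j,a,\lambda}$, this gives (6) with
$$\xi'=\tfrac14\theta_j(\xi-E\xi)U,\qquad\theta_i'=\begin{cases}0,&i<j,\\ z\theta_j,&i=j,\\ \theta_i,&i>j,\end{cases}$$
$$\xi''=-(1-\theta_j)(E\xi)U,\qquad\theta''=\theta+z(\mathbf 1-\theta).$$

Condition (C1) is clear. If $\theta'_i\ne1$ or $\theta''_i\ne1$, then $\theta_i\ne1$ or $i\le j$. So $\tau(J,i)\ge\min\{t,\tau(J,j)\}\ge t'$, which gives (C2).

To check (C3) for $\mathfrak c'$, we may assume $\theta_j>0$. Then $K=\operatorname{supp}\theta'\cup\{j\}$ lies in $\operatorname{supp}\theta$, and $\tau(J,K)=\tau(J,j)$. For $\mathcal F_K$-measurable $\eta$ with $|\eta|\le1$,
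$$4|E\xi'\eta|\le|\operatorname{Cov}(\xi,U\eta)|\le\min\{2t,\ 4\tau(J,j),\ 2h_j(\lambda)\}.$$
The three bounds follow from (C3) for $\mathfrak c$, from (D), and from $E|U|\le h_j(\lambda)$.

For $\mathfrak c''$ we may assume $\theta_j\ne1$. Then $\tau(J,j)\ge t$, and $E|\xi''|\le th_j(\lambda)\le t'$. ∎

**Lemma 6.** *If $|J|\le p+2$, $0<\omega\le1$ and $H\in C_b^\infty$, then*
$$|\mathfrak c^\circ(H)|\le C[H]_\omega\int_0^tT_J(u)^\omega\,du.$$

*Proof.* Assume $t>0$. For $l\ge0$, put
$$t_l=2^{-l}t,\qquad B_l=\{j:\tau(J,j)\ge t_l\},\qquad W^{[l]}=\sum_{j\notin B_l}X_j.$$
By (C2), $\theta=1$ outside $B_0$. By (D), $W^{[l]}$ is independent of $\xi$ for large $l$. Hence
$$\begin{aligned}\mathfrak c^\circ(H)={}&E\big[\xi\,(H(W^\theta)-H(W^{[0]}))\big]+E\xi\;E\big[H(W^{[0]})-H(W)\big]\\&+\sum_{l\ge0}E\big[(\xi-E\xi)(H(W^{[l]})-H(W^{[l+1]}))\big].\end{aligned}$$
Condition the first term on $\mathcal F_{\operatorname{supp}\theta}$, and the $l$-th term of the series on $\mathcal F_{I\setminus B_l}$. By (C3) and (D), each term is at most $[H]_\omega E[\chi\Gamma_l^\omega]$ in absolute value, where
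$$\Gamma_l=\sum_{j\in B_{l+1}}|X_j|,\qquad 0\le\chi\le2,\qquad E\chi\le4t_l.$$
Here $l=0$ for the first two terms. Next,
$$E[\chi|X_j|]\le4\int_0^\infty\min\{t_l,h_j(\lambda)\}\,d\lambda=4t_l\bar Q_j(t_l).$$
By Hölder's inequality,
$$E[\chi\Gamma_l^\omega]\le(E\chi)^{1-\omega}(E[\chi\Gamma_l])^\omega\le4t_l\Big(\sum_{j\in B_{l+1}}\bar Q_j(t_l)\Big)^\omega\le16\int_{t_{l+2}}^{t_{l+1}}T_J(u)^\omega\,du.$$
Sum over $l$. ∎

### 3.3 Proof of Proposition 4

The *roots* are the clusters $(\{i\},U_{i,a,\lambda},\mathbf 1,h_i(\lambda))$. They satisfy $E[W_aF(W)]=\sum_i\int_0^\infty\mathfrak c(F)\,d\lambda$.

Apply Lemma 5 repeatedly. Write $\int_{(l)}$ for the resulting weighted sum and integral over generation $l$, the roots being generation 0. A cluster of generation $l$ carries indices $i_0,\dots,i_l$, heights $\lambda_0,\dots,\lambda_l$, and a multi-index $\beta$ with $|\beta|=l$ recording the derivatives taken. We obtain
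$$E[W_aF(W)]=\sum_{|\beta|\le k}c_\beta\,E\partial^\beta F(W)+\int_{(k)}\mathfrak c^\circ(\partial^\beta F),\qquad|c_\beta|\le\int_{(|\beta|)}t,\tag{7}$$
where the $c_\beta$ do not depend on $F$.

We claim that for $l\le k$, $0\le\omega\le1$, $q=l+1+\omega$ and any functions $y_i\ge0$,
$$\int_{(l)}\int_0^ty_J(u)^\omega\,du\le C\int_0^1M^l\,\|Q\|_q^{l+1}\,\|y\|_q^\omega\,du.\tag{8}$$

Call $(i_0,\dots,i_l)$ *$u$-connected* if each entry after the first is $A_u$-adjacent to an earlier entry. The level exceeds $u$ exactly when the tuple is $u$-connected and $\lambda_m<Q_{i_m}(u)$ for all $m$. Integrating out the heights bounds the left side of (8) by
$$C\int_0^1\sum_{u\text{-connected}}Q_{i_0}\cdots Q_{i_l}\,(y_{i_0}+\dots+y_{i_l})^\omega\,du.$$
At most $l!\,M(u)^l$ connected tuples have a given index in a given position. To see this, choose an earlier neighbour for each position, then fill in the resulting tree from the given position. Hölder's inequality on the set of tuples now proves (8).

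Taking $\omega=0$ gives $\int_{(l)}t\le CL_{l-1}$. In particular, all integrals in (7) converge absolutely.

**Part (a).** Take $l=k$ and $\omega=s+1-k$, so that $q=s+2$. By Lemma 6, (8) and (5), the remainder in (7) is at most
$$C[F]_{s+1}\int_0^1M^{s+1}\|\bar Q\|_q^q\le C[F]_{s+1}L_s.$$
Apply this to the real and imaginary parts of $F(x)=e^{\mathrm iz\cdot x}$. The remainder is $o(|z|^k)$ as $z\to0$, so
$$-\mathrm i\,\partial_a\log Ee^{\mathrm iz\cdot W}=\sum_{|\beta|\le k}c_\beta(\mathrm iz)^\beta+o(|z|^k).$$
Thus $c_\beta=\kappa_{\beta+e_a}/\beta!$, and the remainder in (7) equals $R_{a,k}(F)$. Both assertions of (a) follow.

**Part (b).** With products and powers taken coordinatewise, put
$$G(u)=T(u)^{3/2}+A_u\big(Q(u)T(u)^{1/2}\big),\qquad y=\bar G^{\,2/3}.$$
The functions $G_i$ and $y_i$ are nonincreasing, and $y_i\ge T_i$.

Consider a cluster of generation $k$ with $t>0$. We split $\partial^\beta F$ at a scale adapted to this cluster, namely $x=x_0+y_J(t)$. First, $|\mathfrak c^\circ(H')|\le2tx$.

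For $H''$, apply Lemma 5 once more. Write each child as
$$\mathfrak c'(\partial_aH'')=E\xi'\;E\partial_aH''(W)+\mathfrak c'^{\,\circ}(\partial_aH''),$$
and likewise for $\mathfrak c''$. The children have at most $k+2\le p+2$ indices, so Lemma 6 applies with $\omega=1/2$. Integrating over $\lambda$ gives
$$\begin{aligned}|\mathfrak c^\circ(H'')|&\le C\int_0^t\sum_{j:\,\tau(J,j)>u}Q_j\,\big(b+x^{-1/2}(T_J+T_j)^{1/2}\big)\,du\\&\le Cb\int_0^tT_J+Cx^{-1/2}\int_0^tG_J.\end{aligned}$$
We have $\int_0^tG_J\le t\,y_J(t)^{3/2}$ and $t\,y_J(t)\le\int_0^ty_J$. Therefore
$$|\mathfrak c^\circ(\partial^\beta F)|\le2tx_0+C(1+b)\int_0^ty_J.$$
Set $q=k+2$ and $\mathbf Q=\|\bar Q\|_q$. By (8),
$$|R_{a,k}(F)|\le Cx_0L_{k-1}+C(1+b)\int_0^1M^k\mathbf Q^{k+1}\|y\|_q.\tag{9}$$

It remains to bound the last integral by $CL_k$. Hölder's inequality gives $\|G\|_{2q/3}\le2(M\mathbf Q)^{3/2}$. By Minkowski's inequality,
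$$\|y(u)\|_q\le2\Big(\frac1u\int_0^u(M\mathbf Q)^{3/2}\Big)^{2/3}.$$
Put $\phi=M\mathbf Q^{(k+2)/(k+1)}$. Since $\mathbf Q$ is nonincreasing, $M(v)\mathbf Q(v)\le\phi(v)\mathbf Q(u)^{-1/(k+1)}$ for $v\le u$. The integral in (9) is therefore at most
$$2\int_0^1\phi^k\,\big(\overline{\phi^{3/2}}\big)^{2/3}\le C\int_0^1\phi^{k+1}=C\int_0^1M^{k+1}\|\bar Q\|_q^q\le CL_k.$$
The first inequality uses Hölder's inequality and (5) with exponent $2(k+1)/3>1$. The last uses (5) again. ∎

## 4. Proof of Theorem 1

Let $\varepsilon=\max\{L_1,L_p^{1/p}\}$ and $w=\mathcal W_1(W,Z)$. Hölder's inequality and Proposition 4(a) give
$$L_s\le\varepsilon^s\quad(1\le s\le p),\qquad|\kappa_\gamma|\le C\varepsilon^{|\gamma|-2}\quad(3\le|\gamma|\le\lceil p\rceil+1).\tag{10}$$

### Step 1. Gaussian interpolation

We use the semigroup form of Stein's method, as in Götze [9]. Let $1\le s\le p$ and $k=\lceil s\rceil$, and let $g\in C_b^\infty$ satisfy $[g]_s\le1$. For $0<\rho<1$ and $|\gamma|\ge1$, put
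$$r=\sqrt{1-\rho^2},\qquad P_\rho g(x)=Eg(\rho x+rZ),\qquad H_\rho^\gamma=\rho^{-1}\partial^\gamma P_\rho g.$$

Let $\varphi_r$ be the density of $rZ$. The standard smoothing bound is $[g*\varphi_r]_\sigma\le Cr^{s-\sigma}$ for $\sigma\ge s$. It is trivial for $\sigma=s$. For integer $\sigma$, put $k-1$ derivatives on $g$ and the rest on $\varphi_r$, whose derivatives have integral zero. The other cases follow by interpolation. Consequently
$$[H_\rho^\gamma]_\sigma\le Cr^{s-|\gamma|-\sigma}\qquad(\sigma\ge0,\ \sigma+|\gamma|\ge s).\tag{11}$$
Since $1-\rho\le r^2\le2(1-\rho)$, for $c,x>0$ we have
$$\int_{r\le x}r^{c-2}\,d\rho\le C_cx^c,\qquad\int_{r>x}r^{-c-2}\,d\rho\le C_cx^{-c}.\tag{12}$$

For $0\le\delta<1$, put $F_a=\int_{r>\delta}H_\rho^{e_a}\,d\rho\in C_b^\infty$ and $g_\delta=P_{\sqrt{1-\delta^2}}\,g$, so that $g_0=g$. The identity $\rho\,\partial_\rho P_\rho g=(x\cdot\nabla-\Delta)P_\rho g$ gives
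$$g_\delta-Eg(Z)=\sum_a(x_aF_a-\partial_aF_a).$$
Because $EW=0$ and $\operatorname{Cov}W=\mathrm{Id}$, it follows that
$$Eg_\delta(W)-Eg(Z)=\sum_a\sum_{2\le|\beta|\le k}\frac{\kappa_{\beta+e_a}}{\beta!}E\partial^\beta F_a(W)+\sum_aR_{a,k}(F_a).\tag{13}$$

### Step 2. The remainder, and the case $p=1$

Let $|\beta|=k$ and $\gamma=\beta+e_a$.

*Suppose $s$ is not an integer.* Then $\omega=s+1-k\in(0,1)$. By (11) and (12),
$$|\partial^\beta F_a(y)-\partial^\beta F_a(y')|\le C\int_0^1\min\{r^{\omega-2},\,|y-y'|\,r^{\omega-3}\}\,d\rho\le C|y-y'|^\omega.$$
Proposition 4(a) gives $|R_{a,k}(F_a)|\le CL_s$.

*Suppose $s=k$ is an integer.* For $x>0$, split $\partial^\beta F_a$ into
$$H'=\int_{\delta<r\le x}H_\rho^\gamma\,d\rho,\qquad H''=\int_{r>\max(x,\delta)}H_\rho^\gamma\,d\rho.$$
By (11) and (12), $\|H'\|_\infty\le Cx$ and $[H'']_{3/2}\le Cx^{-1/2}$.

Two Gaussian integrations by parts give $|E\nabla H_\rho^\gamma(Z)|=\rho^{k+1}|E\nabla\partial^\gamma g(Z)|\le C$. By (11), replacing $Z$ with $W$ costs at most $Cwr^{-3}$. Hence
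$$|E\nabla H''(W)|\le C\Big(1+\frac w{\max(x,\delta)}\Big).\tag{14}$$

First take $s=1$ and $\delta>0$. Then $|Eg_\delta(W)-Eg(W)|\le C\delta$. Use (13), (14) and Proposition 4(b) with $x_0=0$, applied to a constant multiple of $F_a$. Taking the supremum over $g$ gives
$$w\le C_0\delta+C_0(1+w/\delta)L_1.$$
If $2C_0L_1<1$, choose $\delta=2C_0L_1$ and absorb $w/2$ into the left side. Otherwise use $w\le2\sqrt d$. In both cases
$$w\le CL_1.\tag{15}$$
This proves the theorem for $p=1$. A similar absorption argument appears in [12].

From now on $p>1$ and $\delta=0$. For an integer $s\ge2$, apply Proposition 4(b) with $x_0=\varepsilon$. By (14) and (15), we may take $b=C$. Together with (10) and the non-integer case, this gives
$$|R_{a,k}(F_a)|\le C\varepsilon^s\qquad(1<s\le p).\tag{16}$$

### Step 3. An independent sum with the same cumulants

Matching cumulants by an i.i.d. sum follows [7, 11, 14]. Put $m=\lceil p\rceil+1$. There is $\eta_0>0$ with the following property: any numbers $(k_\gamma)_{3\le|\gamma|\le m}$ with $|k_\gamma|\le\eta_0$ are the cumulants of a centered vector with identity covariance and density at most $2\varphi_1$.

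To see this, note that moments are polynomials in cumulants. The required moments therefore differ from the Gaussian moments by numbers $\mu_\gamma=O(\eta_0)$, with $\mu_\gamma=0$ for $|\gamma|\le2$. Let $B$ be the unit ball. Choose polynomials $b_\gamma$ with $\int_Bx^\beta b_\gamma\,dx=\mathbf 1\{\beta=\gamma\}$ for $|\beta|,|\gamma|\le m$. For small $\eta_0$, the density $\varphi_1+\mathbf 1_B\sum_\gamma\mu_\gamma b_\gamma$ works.

Assume for now that $\varepsilon\le c_0$, where $c_0=c_0(p,d)$ is small. Put
$$N=\lfloor c_0^2/\varepsilon^2\rfloor,\qquad k_\gamma=N^{(|\gamma|-2)/2}\kappa_\gamma.$$
By (10), $|k_\gamma|\le Cc_0\le\eta_0$. Let $V$ be $N^{-1/2}$ times the sum of $N$ independent copies of the corresponding vector. Then $V$ and $W$ have the same cumulants up to order $m$.

The summands of $V$ satisfy (D) with $M=1$ and $L_s\le CN^{-s/2}\le C\varepsilon^s$. So (13) and (16) also hold for $V$.

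We now use Bonis's theorem [4, Theorem 1]. It states that for $p'\ge2$, a normalized sum of $N$ i.i.d. centered vectors with identity covariance is within $CN^{-1/2}$ of $Z$ in $\mathcal W_{p'}$. The constant depends only on $p'$, $d$ and a bound on the moment of order $p'+2$. With $p'=\max(p,2)$, it gives
$$\mathcal W_p(V,Z)\le C\varepsilon.\tag{17}$$

### Step 4. Comparison in the ideal metrics

We claim that
$$\zeta_s(W,V)\le C_s\varepsilon^s\qquad(0<s\le p).\tag{18}$$
For $s\le1$, this follows from $\zeta_s\le\mathcal W_1^s$, (15) and (17).

Let $s>1$, and assume (18) for all exponents up to $s-1/2$. Subtract (13) for $V$ from (13) for $W$. The cumulants agree, so (10) and (16) give
$$|Eg(W)-Eg(V)|\le C\varepsilon^s+C\sum_{3\le|\gamma|\le k+1}\varepsilon^{|\gamma|-2}\int_0^1|EH_\rho^\gamma(W)-EH_\rho^\gamma(V)|\,d\rho.$$

Fix $\gamma$. Put $\sigma=s+2-|\gamma|\in(0,s-1]$ and $\eta=\min(\sigma,1)/2$. The induction hypothesis applies at both exponents $\sigma\pm\eta$, and (11) gives $[H_\rho^\gamma]_{\sigma\pm\eta}\le Cr^{-2\mp\eta}$. By (12), the integral is at most
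$$C\varepsilon^{\sigma-\eta}\int_{r\le\varepsilon}r^{\eta-2}\,d\rho+C\varepsilon^{\sigma+\eta}\int_{r>\varepsilon}r^{-\eta-2}\,d\rho\le C\varepsilon^\sigma.$$
Since $\sigma+|\gamma|-2=s$, this proves (18). The case $s=p$ uses only finitely many exponents, all determined by $p$.

Theorem 3, (17) and (18) now give
$$\mathcal W_p(W,Z)\le C\zeta_p(W,V)^{1/p}+\mathcal W_p(V,Z)\le C\varepsilon.$$

### Step 5. The case $\varepsilon>c_0$

Put $b=c_0/(2\varepsilon)$ and $W'=bW+\sqrt{1-b^2}\,Z'$, where $Z'$ is an independent standard Gaussian vector. Write the Gaussian part as a sum of $N'$ i.i.d. vectors, and give each new index weight $\tau=0$ with every other index. Condition (D) persists, as one sees by integrating out the new variables, and $M$ is unchanged.

For the enlarged family, $L'_s=b^{s+2}L_s+o(1)$ as $N'\to\infty$, for $s=1$ and $s=p$. Thus $\varepsilon'\le c_0$ for large $N'$, and Step 4 gives $\|W'\|_{L^p}\le C$. By Jensen's inequality, $b\|W\|_{L^p}\le\|W'\|_{L^p}$. Hence
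$$\mathcal W_p(W,Z)\le\|W\|_{L^p}+\|Z\|_{L^p}\le C\varepsilon.\qquad∎$$

## 5. Proof of Corollary 2

Put $\ell_s=n^{-1}\sum_i\int_0^1M^{s+1}Q_{Y_i}^{s+2}$. Proposition 4(a) with $|\gamma|=2$ gives $\|\Sigma_n\|\le C\ell_0$. Applying Theorem 1 to $X_i=(n\Sigma_n)^{-1/2}Y_i$ yields
$$\Delta_p\le C\ell_0^{1/2}\big(\ell_1+\ell_p^{1/p}\big)n^{-1/2}.\tag{19}$$
For $0\le s\le p$ we have $Q(MQ)^{s+1}\le Q+Q(MQ)^{p+1}$, so $\ell_0,\ell_1\le1+2\ell_p$. A uniform bound on $\ell_p$ therefore gives the rate $n^{-1/2}$.

We also use truncation at a level $K$. Let $Y_i'$ be $Y_i\mathbf 1\{|Y_i|\le K\}$ minus its mean, and let $Y_i''=Y_i-Y_i'$. The $Y_i'$ satisfy (D) with the same $\tau$. Marking their quantities with primes, we have
$$\Delta_p\le\Delta_p'+n^{-1/2}\Big\|\sum_iY_i''\Big\|_{L^p}+C\|\Sigma_n-\Sigma_n'\|.\tag{20}$$
When the last term tends to zero, (19) applies to the $Y_i'$ for large $n$.

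**(a)** Take $K=\sqrt n$ and $\delta=n^{1-q/2}$. Then $E|Y_i''|^s\le Cn^{(s-q)/2}$ for $1\le s\le q$. Since $|Y_i'|\le2\sqrt n$ and the degrees are bounded, $\|\Sigma_n-\Sigma_n'\|\le C\delta$.

Colour the graph properly with boundedly many colours. Each colour class is an independent family. Rosenthal's inequality for $p\ge2$, or the von Bahr–Esseen inequality for $p\le2$, bounds the middle term of (20) by $C\delta^{1/p}$.

Finally, $\ell_s'\le Cn^{(s+2-q)_+/2}$. So (19) gives $\Delta_p'\le C(n^{-1/2}+\delta+\delta^{1/p})\le C\delta^{1/p}$.

**(b)** Take $\tau(i,j)=\alpha(|i-j|_\infty)$. Then
$$M(u)^{p+1}\le C\sum_{r\ge0}(r+1)^{\nu(p+1)-1}\mathbf 1\{\alpha(r)>u\},$$
so (2) bounds $\ell_p$. The sufficient condition follows from Hölder's inequality.

**(c)** We have $\sup_iE\mathcal V(x_i)<\infty$, so the $q$-th moments are bounded. By the Markov property, the joint law of the chain up to time $i$ and from time $i+r$ on is within $C\varrho^r$ of the product of its two marginals, in total variation.

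If $\operatorname{dist}(J,K)\ge r$, then $J\cup K$ splits into at most $2|J|+1$ consecutive runs. These lie alternately in $J$ and in $K$, and are separated by gaps of length at least $r$. Decoupling the runs one at a time gives $\alpha(r)\le C\varrho^r$. For $q>p+2$, apply (b).

For $q=p+2$, take $K=n^{2p}$. Then $\|Y_i''\|_{L^{\max(p,2)}}\le C/n$, so the last two terms of (20) are $O(n^{-1/2})$. Also $M(u)\le\min\{n,C\log(e/u)\}$, so $\ell_s'\le C$ for $0\le s<p$. Splitting the integral at $u=n^{-A}$, for a large constant $A$, gives $\ell_p'\le C(\log n)^{p+1}$. Now apply (19). ∎

## 6. Sharpness

**The bound (1).** Let $W$ be the normalized sum of $N$ independent uniform vectors in $\{-1,1\}^d$, and split each summand into $D$ equal parts. Both terms in (1) are then of order $N^{-1/2}$. Since $W$ lies on a lattice of mesh $2N^{-1/2}$, we also have $\mathcal W_p(W,Z)\ge cN^{-1/2}$.

**The mixing exponent.** For bounded sequences, (2) reads $\sum_rr^p\alpha(r)<\infty$. This holds if $\alpha(r)=O(r^{-a})$ with $a>p+1$. The threshold $p+1$ cannot be lowered.

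**Proposition 7.** *For $1<a<p+1$, there is a bounded, centered, stationary real sequence with $\alpha(r)=O(r^{-a})$, $\operatorname{Var}S_n\asymp n$ and $\sqrt n\,\Delta_p\to\infty$.*

*Proof.* Take independent symmetric variables $\epsilon_j\in\{\pm1\}$ and $\eta_{k,i}\in\{0,\pm1\}$, with $P(\eta_{k,i}\ne0)=\pi_k=2^{-k(a+1)}$. Set
$$Y_j=\epsilon_j+\sum_{k\ge1}k^{-2}\operatorname{sgn}\Big(\sum_{j\le i<j+2^k}\eta_{k,i}\Big).$$
Deleting the layers with $2^k>r$ changes $(Y_j)_{j\in J}$ with probability at most $C|J|r^{-a}$. What remains is independent of $\mathcal F_K$ when $\operatorname{dist}(J,K)\ge r$. Hence $\alpha(r)\le Cr^{-a}$, and $n\le\operatorname{Var}S_n\le Cn$.

Choose $0<\delta<1/2$ with $(1/2+\delta)(a+1-p)<1$, and choose $k$ with $2^k\asymp n^{1/2+\delta}$. Then $n\pi_k\to0$. With probability at least $cn\pi_k$, exactly one of the variables $\eta_{k,i}$ with $1\le i<n+2^k$ is nonzero, it equals 1, and its index lies in $[2^k,n]$. On this event, layer $k$ contributes $2y:=k^{-2}2^k$ to $S_n$.

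The rest of $S_n$ is symmetric and independent of that layer. So $P(S_n\ge2y)\ge cn\pi_k/2$. A centered Gaussian variable $G$ of variance $O(n)$ exceeds $y$ with superpolynomially small probability. For large $n$, every coupling therefore satisfies
$$E|S_n-G|^p\ge y^p\big(P(S_n\ge2y)-P(G>y)\big)\ge c'k^{-2p}\,n\,2^{-k(a+1-p)}\longrightarrow\infty.\qquad∎$$
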